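# Sojourn times and time operators with rough cut-offs and without commutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richard and Tiedra de Aldecoa proved that half the difference between past and future sojourn times converges to the expectation of a time operator. They assumed three derivatives of the Hamiltonian, a commutation property, a Schwartz cut-off, and states with two weights. We prove the formula with one derivative and Lipschitz cut-offs. We also prove it with half a weight, and we find the correct formula when commutation fails. For characteristic functions we show that it holds on average, that it can fail without averaging, and that it holds for Fourier multipliers under a non-resonance condition. Finally, we prove that the time operator is the energy derivative in a spectral representation, which they left open.

## 1. Introduction

Let $H$ be self-adjoint in a separable Hilbert space $\mathcal H$, and let $\Phi=(\Phi_1,\dots,\Phi_d)$ be commuting self-adjoint operators. Put $H(x)=e^{-ix\cdot\Phi}He^{ix\cdot\Phi}$ and $\mathcal H_s=D(\langle\Phi\rangle^s)$, with norm $\|\cdot\|_s$. Inner products are linear in the second argument, and $g(x)=\int\hat g(\xi)e^{i\xi\cdot x}d\xi$. Cut-offs $f$ are real; complex ones follow by linearity. For $r\ge1$ set
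$$S_r^\pm(f,\varphi)=\int_0^\infty\langle e^{\mp itH}\varphi,f(\Phi/r)e^{\mp itH}\varphi\rangle\,dt,\qquad I_r=\tfrac12(S_r^--S_r^+).$$
Let $V=i[H,\Phi]$ be the velocity, and let $R_f'(v)=\int_0^\infty\nabla f(\mu v)\,d\mu$. We study the formula
$$\lim_{r\to\infty}I_r(f,\varphi)=t_f(\varphi):=-\operatorname{Re}\sum_j\langle\Phi_j\varphi,(R_f')_j(V)\varphi\rangle.\tag{1}$$

The critical set $\kappa(H)$ consists of the $\lambda\in\mathbb R$ having no neighbourhood $N$ such that $|V|$ is bounded away from zero on $E^H(N)\mathcal H$. The set $\mathcal D_s$ consists of the $\varphi\in\mathcal H_s$ with compact spectral support in $\mathbb R\setminus\kappa(H)$.

### Known results

Richard and Tiedra de Aldecoa [1, Theorem 5.5] proved (1) under these hypotheses:

- the operators $H(x)$ commute;
- $H\in C^3(\Phi)$, and its commutators with $\Phi$ up to order three are essentially self-adjoint;
- $f$ is an even Schwartz function equal to 1 near 0;
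- $\varphi\in\mathcal D_2$.

To my knowledge this is still the best general result. The later works [2] on time delay and [3] on unitary propagators keep commutation, three derivatives and Schwartz cut-offs.

Characteristic functions have been treated in particular models: the Laplacian [4, 5], the one-dimensional Friedrichs model [6], and the free Dirac operator [7]. For $H=h(P)$, Tiedra de Aldecoa [8, Remark 3.4] conjectured that (1) extends to a large class of non-smooth cut-offs, "such as characteristic functions".

In [1, Section 6, Case 2] the authors expect the operator $T_f$ of the form $t_f$ to act as $i\,d/d\lambda$ in a spectral representation of $H$. They prove this when $T_f$ is essentially self-adjoint, and in examples. The general theory of weak Weyl pairs [9, 10] gives such representations after enlarging the Hilbert space.

### New results

We use two versions of the commutation hypothesis.

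**(A)** The $H(x)$ commute, and $x\mapsto(H(x)-i)^{-1}$ is $C^1$ in norm.

**(A₂)** The $H(x)$ commute, and this map is strongly $C^2$.

The hypotheses of [1] imply (A₂), which implies (A).

Under (A), the resolvents $(H(x)-i)^{-1}$ generate a commutative unital C\*-algebra $\mathfrak A$ that contains their derivatives. Define $V_j=-(H-i)^2\,\partial_j(H(x)-i)^{-1}|_{x=0}$ by joint functional calculus. For $\theta\in C_c^\infty(\mathbb R)$, the operator $\theta(H(x))$ is a smooth function of the resolvent. The Gelfand transform and the chain rule show that it is $C^1$ in norm, with
$$\nabla_x\theta(H(x))|_{x=0}=\theta'(H)V.\tag{2}$$
Thus the $V_j$ are self-adjoint and commute with each other and with $H$. In the setting of [1] they are the operators $H_j'$.

Let $\mathcal E_s$ be the set of $\varphi\in\mathcal H_s$ such that $\varphi=1_{|H|\le M}1_{|V|\ge c}\,\varphi$ for some $M,c>0$. It contains $\mathcal D_s$. Let $\nu_\varphi$ be the spectral measure of $V$ in the state $\varphi$.

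**Theorem 1 (one derivative, Lipschitz cut-offs).** Assume (A). Let $f$ be even and Lipschitz, with $|f|+|\nabla f|\le C\langle x\rangle^{-\rho}$ a.e. for some $\rho>1$.

(a) Let $\varphi\in\mathcal E_s$ with $s>1$. Then $I_r(f,\varphi)$ is bounded in $r$. Formula (1) holds if $f\in C^1$. More generally, it holds if $f$ is $C^1$ outside a closed set $Z$ such that $\{\mu\in\mathbb R:\mu v\in Z\}$ is Lebesgue null for $\nu_\varphi$-a.e. $v$.

(b) Suppose that $f\in C^1$ and that, for some $\alpha\in(0,1)$, $|\nabla f(x+y)-\nabla f(x)|\le C|y|^\alpha\langle x\rangle^{-\rho}$ for $|y|\le1$. Then (1) holds for all $\varphi\in\mathcal E_1$.

**Theorem 2 (characteristic functions).** Let $\Sigma=\{\ell\le1\}$, where $\ell$ is even, Lipschitz, positively homogeneous of degree one, and positive away from 0. Define $t_\Sigma$ as $t_f$, with $R_f'$ replaced by $-\nabla\ell/\ell$.

(a) Assume (A), and let $\varphi\in\mathcal E_s$ with $s>1$. Suppose that $\ell$ is $C^1$ outside a closed symmetric cone $Z_0$ with $\nu_\varphi(Z_0)=0$. Then for every $\varepsilon>0$,
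$$\frac1{\varepsilon r}\int_r^{(1+\varepsilon)r}I_{r'}(1_\Sigma,\varphi)\,dr'\longrightarrow t_\Sigma(\varphi).$$

(b) Let $H=h(P)$ and $\Phi=Q$ in $L^2(\mathbb R^d)$, with $h\in C^3$, and let $\ell$ be smooth away from 0. Let $\varphi\in\mathcal H_2$ have compact Fourier support $K\subset\{\nabla h\ne0\}$. If $p\mapsto(h(p),\nabla h(p))$ is injective on $K$, then $I_r(1_\Sigma,\varphi)\to t_\Sigma(\varphi)$.

The injectivity condition holds, for example, for strictly convex $h$, and for $h=h_0(|p|)$ with $h_0'>0$ on $(0,\infty)$.

Next we drop commutation. Recall that a bounded operator is in $C^1(\Phi)$ if it preserves $\mathcal H_1$ and has bounded commutators with the $\Phi_j$. The following hypothesis says that the motion stays at bounded distance from uniform motion, with a deviation that has a mean.

**(B)** There are bounded commuting self-adjoint $W_1,\dots,W_d\in C^1(\Phi)$, and a bounded $\chi\in C^1(\Phi)$ commuting with them, with the following properties. For some $c>0$, $\chi=1_{|W|\ge c}\,\chi$. For all $t$, $e^{-itH}\chi\mathcal H_1\subset\mathcal H_1$. The operators
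$$X_j(t)=(e^{itH}\Phi_je^{-itH}-tW_j)\chi:\mathcal H_1\to\mathcal H$$
are uniformly bounded. For $u\in\mathcal H_1$, the means $T^{-1}\int_0^TX_j(t)u\,dt$ have a common weak limit $X_ju$ as $T\to\pm\infty$.

**Theorem 3 (no commutation, half a weight).** Let $f$ be a Schwartz function, and put $F_f(v)=\int_0^\infty f(\mu v)\,d\mu$.

(a) Assume (B). There is a bounded quadratic form $\tau_f$ on $\mathcal H_{1/2}$ such that, for $u\in\mathcal H_{1/2}$ and $\varphi=\chi u$,
$$S_r^+(f,\varphi)=r\langle\varphi,F_f(W)\varphi\rangle-\tau_f(u)+o(1).$$
If $f$ is even, then $I_r(f,\varphi)\to\tau_f(u)$. For $u\in\mathcal H_1$,
$$\tau_f(u)=-\lim_{M\to\infty}\int_0^M\!d\mu\int d\xi\,\hat f(\xi)\int_0^1\!d\sigma\,\langle\chi u,e^{i\sigma\mu\xi\cdot W}\,i\xi\cdot X\,e^{i(1-\sigma)\mu\xi\cdot W}u\rangle.\tag{3}$$

(b) Assume (A₂), and let $\varphi\in\mathcal E_{1/2}$. Then
$$S_r^+(f,\varphi)=r\langle\varphi,F_f(V)\varphi\rangle-t_f(\varphi)+o(1),$$
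and (1) holds for even $f$. Here the brackets in $t_f$ denote the duality between $\mathcal H_{1/2}$ and its dual.

Section 5 applies (a) to periodic Schrödinger operators with the true position operator. It also shows that $\tau_f$ can differ from $t_f$.

**Theorem 4 (the time operator is the energy derivative).** Assume (A₂), and let $f$ be Schwartz with $f(0)=1$. Then
$$T_f=-\tfrac12\big(\Phi\cdot R_f'(V)+R_f'(V)\cdot\Phi\big)$$
is well defined on $\mathcal D_1$. For each component $J$ of $\mathbb R\setminus\kappa(H)$ there are a Hilbert space $\mathfrak h$, possibly zero, and a unitary $\mathcal U:E^H(J)\mathcal H\to L^2(J;\mathfrak h)$ such that
$$\mathcal UH\mathcal U^*=\lambda,\qquad\mathcal UT_f\varphi=i\frac d{d\lambda}\mathcal U\varphi.$$
The second identity holds on $\mathcal D_1\cap E^H(J)\mathcal H$, which is dense in $E^H(J)\mathcal H$.

**Proposition 5 (sharpness).** The following examples exist with $H=h(P)$ and $\Phi=Q$ in $L^2(\mathbb R)$.

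(a) There are a smooth $h$, equal to $p^2$ for large $|p|$, and $\varphi\in\bigcap_s\mathcal D_s$, such that
$$I_r(1_{[-1,1]},\varphi)=2\cos r+\mathrm{const}+o(1).$$
Moreover, let $\omega$ be a concave modulus of continuity with $\omega(t)/t\to\infty$ as $t\to0$. Then $I_r(f,\varphi)$ is unbounded for some even, compactly supported $f$ that equals 1 near 0 and has modulus $O(\omega)$.

(b) Let $h(p)=p$, and let $f\in C_c^\infty$ be even with $0\le f\le f(0)=1$. Then $I_r(f,\varphi)\to\infty$ for some $\varphi\in\bigcap_{s<1/2}\mathcal D_s$.

(c) There is an $h$ satisfying (A) such that, for $f$ as in (b) and each $s\in[0,1)$, $I_r(f,\varphi)$ is unbounded for some $\varphi\in\mathcal D_s$.

So Lipschitz is the weakest possible modulus of continuity in Theorem 1, and the exponents $1$ in Theorem 1(b) and $1/2$ in Theorem 3 are optimal. Part (a) disproves the conjecture of [8] for characteristic functions, while Theorems 1 and 2 prove corrected versions of it. I do not know whether Theorem 1(a) holds for $s=1$.

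## 2. The scalar problem

In this section $H$ is multiplication by a real $h\in C^1(\mathbb R^d)$ in $L^2(\mathbb R^d,dp)$, and $\Phi=Y=i\nabla_p$. Write $u_t=e^{-ith}u$, and let $\mathcal K_s$ be the Sobolev space of order $s$.

Let $B'\subset B$ be concentric open balls of radii $\delta$ and $2\delta$. Assume that $|\partial_kh|\ge c_0>0$ on $B$ for some $k$. **All constants depend on $h$ only through $c_0$ and $\delta$.**

Complex conjugation changes $Y$ into $-Y$. For even $f$ this gives
$$\langle u_{-t},f(Y/r)u_{-t}\rangle=\langle(\bar u)_t,f(Y/r)(\bar u)_t\rangle.\tag{4}$$

The first lemma is the classical local smoothing computation; see [11].

**Lemma 6.** Let $u,v\in L^2(B)$, $\rho>1$ and $|g|\le N\langle x\rangle^{-\rho}$. Then
$$\int_{\mathbb R}\langle u_t,\langle Y_k/r\rangle^{-\rho}u_t\rangle\,dt=r\int_{\mathbb R}\langle y\rangle^{-\rho}dy\int\frac{|u|^2}{|\partial_kh|}\,dp,\tag{5}$$
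$$\int_{\mathbb R}|\langle u_t,g(Y/r)v_t\rangle|\,dt\le CNr\|u\|\|v\|.\tag{6}$$

*Proof.* Fix $y_k$ and the variables $p_j$ with $j\ne k$. The substitution $\lambda=h(p)$ and Plancherel's theorem give
$$\int_{\mathbb R}\Big|(2\pi)^{-1/2}\int e^{iy_kp_k-ith(p)}u(p)\,dp_k\Big|^2dt=\int\frac{|u|^2}{|\partial_kh|}\,dp_k.$$
Integrating against $\langle y_k/r\rangle^{-\rho}$ and over the other $p_j$ gives (5). Cauchy–Schwarz then gives (6). ∎

Call a closed set $Z$ *negligible for* $E\subset B$ if $\mu\nabla h(p)\notin Z$ for a.e. $(\mu,p)\in\mathbb R\times E$.

**Lemma 7.** Let $Z$ be negligible for $E$. Suppose that $|g_r|,|g|\le C\langle x\rangle^{-\rho}$, that $g$ is continuous outside $Z$, and that $g_r\to g$ locally uniformly outside $Z$. Then for $u,v\in L^2(E)$,
$$\frac1r\int_0^\infty\langle u_{\pm t},g_r(Y/r)v_{\pm t}\rangle\,dt\to\int\bar u(p)v(p)\int_0^\infty g(\pm\mu\nabla h(p))\,d\mu\,dp.$$

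*Proof.* By polarisation take $u=v$, and put $t=\mu r$. For fixed $\mu$ and $\xi$,
$$\langle u_{\mu r},e^{i\xi\cdot Y/r}u_{\mu r}\rangle=\int\bar u(p)u(p-\xi/r)e^{i\mu r(h(p)-h(p-\xi/r))}dp\to\int|u|^2e^{i\mu\xi\cdot\nabla h}dp.$$
By Lévy's theorem, the law of $Y/r$ in the state $u_{\mu r}$ converges weakly to the law of $\mu\nabla h$ under $|u|^2dp$. For a.e. $\mu$ the limit gives no mass to $Z$. For these $\mu$,
$$\langle u_{\mu r},g_r(Y/r)u_{\mu r}\rangle\to\int|u|^2g(\mu\nabla h)\,dp.$$
The left side is dominated by $C\langle u_{\mu r},\langle Y_k/r\rangle^{-\rho}u_{\mu r}\rangle$. This majorant converges pointwise in $\mu$. By (5), its integral over $\mu\in\mathbb R$ equals that of its limit. The generalised dominated convergence theorem applies. ∎

The next lemma is the main tool. It lets us put exactly one derivative on $f$, with no further regularity of $h$.

**Lemma 8.** Let $s>1$ and $a,b\in\mathcal K_s$. There are trace class operators $M_j$, with $\|M_j\|_{\rm tr}\le C\|a\|_s\|b\|_s$, whose kernels satisfy
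$$\Gamma(p,q):=a(p)b(q)-b(p)a(q)=\sum_j(p_j-q_j)M_j(p,q)\quad\text{a.e.}\tag{7}$$
For any trace class solution of (7), the diagonal of $M_j$ is $b\,\partial_ja-a\,\partial_jb$.

Here the diagonal of $\sum_n|x_n\rangle\langle y_n|$, with $\sum\|x_n\|\|y_n\|<\infty$, is $\sum x_n\bar y_n\in L^1$.

*Proof.* First suppose that $a,b$ have Fourier support in the unit ball. Fix a Schwartz function $m$ with Fourier support in the unit ball and $m(0)=1$. We split $\Gamma$ using $m(p-q)$ and $1-m(p-q)$.

Write $1-m(\xi)=\sum_j\xi_jn_j(\xi)$, where $n_j(\xi)=-\int_0^1\partial_jm(\sigma\xi)\,d\sigma$. Each $n_j$ is the Fourier transform of a finite measure. Multiplying a kernel by $e^{ix\cdot(p-q)}$ is a unitary conjugation. Hence $n_j(p-q)\Gamma(p,q)$ has trace norm at most $C\|a\|\|b\|$.

Since $\Gamma(q,q)=0$, we also have $m(p-q)\Gamma=\sum_j(p_j-q_j)N_j$, where
$$N_j(p,q)=m(p-q)\int_0^1\big[\partial_ja(q+\sigma(p-q))\,b(q)-\partial_jb(q+\sigma(p-q))\,a(q)\big]d\sigma.$$
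For each $p$, the function $N_j(p,\cdot)$ is integrable and has Fourier support in the ball of radius 3. So $N_j(p,q)=\int N_j(p,z)\phi(q-z)\,dz$ for a fixed Schwartz function $\phi$. This expresses $N_j$ as an integral of rank-one operators. By the inequalities of Minkowski, Cauchy–Schwarz and Bernstein,
$$\|N_j\|_{\rm tr}\le\|\phi\|\int\|N_j(\cdot,z)\|\,dz\le\|\phi\|\|m\|\big(\|\partial_ja\|\|b\|+\|\partial_jb\|\|a\|\big)\le C\|a\|\|b\|.$$

By a unitary dilation, Fourier supports in the ball of radius $L$ give the bound $CL\|a\|\|b\|$. In general, decompose $a$ and $b$ into dyadic Fourier pieces. The resulting series converges in trace norm, because $\sum_{n,l\ge0}2^{\max(n,l)-s(n+l)}<\infty$. This proves (7).

For a trace class operator $M$, the map $\xi\mapsto M(\cdot+\xi,\cdot):=\sum x_n(\cdot+\xi)\bar y_n$ is continuous into $L^1$. Hence (7) gives, for every $\xi$,
$$a(\cdot+\xi)b-b(\cdot+\xi)a=\sum_j\xi_jM_j(\cdot+\xi,\cdot).$$
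Differentiating in $L^1$ at $\xi=0$ identifies the diagonals. ∎

**Proposition 9.** Let $u$ have compact support in $B'$.

(a) Let $f$ be as in Theorem 1, and let $u\in\mathcal K_s$ with $s>1$. Then $|I_r(f,u)|\le C\|u\|_s^2$. If $f$ is $C^1$ outside a set negligible for $E=\{u\neq0\}$, then
$$I_r(f,u)\to\int\operatorname{Im}(\bar u\nabla u)\cdot R_f'(\nabla h)\,dp=t_f(u).\tag{8}$$

(b) For $f$ as in Theorem 1(b), both conclusions hold with $s=1$.

*Proof.* (a) Apply Lemma 8 with $a=\bar u$ and $b=u$. Replacing $M_j$ by $1_EM_j1_E$ preserves (7), so
$$|\bar u\rangle\langle\bar u|-|u\rangle\langle u|=\sum_j[p_j,M_j]\quad\text{on }L^2(E).$$
Here $p_j$ is bounded. Since $f$ is Lipschitz, $[f(Y/r),p_j]=\frac ir(\partial_jf)(Y/r)$. By (4) and cyclicity of the trace,
$$I_r(f,u)=\frac i{2r}\sum_j\int_0^\infty\operatorname{Tr}\big(M_j\,e^{ith}(\partial_jf)(Y/r)e^{-ith}\big)\,dt.$$
Insert the singular value expansion of $M_j$. Estimate (6) gives the uniform bound and allows Lemma 7 to be applied term by term. The diagonal of $M_j$ is $-2i\operatorname{Im}(\bar u\partial_ju)$, which yields (8).

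(b) It suffices to prove the uniform bound. The limit then follows from (a) by mollifying $u$.

Take a Littlewood–Paley decomposition $f=\sum_{n\ge0}f_n$ into real even functions, with $\hat f_n$ supported in $|\xi|<2^n$. We have
$$|f(x-y)-f(x)+y\cdot\nabla f(x)|\le C|y|^{1+\alpha}\langle y\rangle^\rho\langle x\rangle^{-\rho}.$$
Hence $|f_n|\le A_n\langle x\rangle^{-\rho}$ with $A_n\le C2^{-n(1+\alpha)}$. It is therefore enough to show
$$|I_r(f_n,u)|\le C2^nA_n\|u\|_1^2.\tag{9}$$

Put $\varepsilon=2^n/r$. If $\varepsilon\sqrt d\ge\delta$, then (9) follows from (6). Otherwise, tile space by cubes of side $\varepsilon$ and keep those meeting $B'$. They lie in $B$.

Let $I(\cdot,\cdot)$ be the Hermitian form of $I_r(f_n,\cdot)$. By the Fourier support of $f_n$, $I(u1_Q,u1_{Q'})=0$ unless $Q$ and $Q'$ touch or coincide. By (4), $I(v,v)=0$ for real $v$, so $\operatorname{Re}I(1_Q,1_{Q'})=0$. Let $u_Q$ be the mean of $u$ on the tripled cube $3Q$. Subtracting $I(u_Q1_Q,u_Q1_{Q'})$ and using (6) and Poincaré's inequality, we get
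$$|\operatorname{Re}I(u1_Q,u1_{Q'})|\le CrA_n\|u-u_Q\|_{L^2(3Q)}\|u\|_{L^2(3Q)}\le Cr\varepsilon A_n\|\nabla u\|_{L^2(3Q)}\|u\|_{L^2(3Q)}.$$
Summing over $Q$ and $Q'$ proves (9). ∎

## 3. Proof of Theorem 1

Let $M,c$ be as in the definition of $\mathcal E_s$. Replace $H$ by $\theta(H)$, where $\theta\in C_c^\infty$ is real and $\theta(\lambda)=\lambda$ near $[-M,M]$. By (2), this changes neither side of (1). So we may assume that $H(p)\in\mathfrak A$ is bounded and $C^1$ in norm. Its gradient is $V(p)=e^{-ip\cdot\Phi}Ve^{ip\cdot\Phi}$.

**Step 1: diagonalisation.** Decompose $\mathcal H$ into cyclic subspaces for $\mathfrak A$. This identifies $\mathcal H$ with $L^2(\Omega,m)$, where $\Omega$ is a countable union of copies of the spectrum of $\mathfrak A$, and $\mathfrak A$ acts by Gelfand transforms. Then $H(p)$ is multiplication by $h_\omega(p)$. Every $h_\omega$ is $C^1$, and $V(p)$ is multiplication by $\nabla h_\omega(p)$.

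Put $c_0=c/(2\sqrt d)$. By norm continuity, we can choose balls $B'\subset B$ as in Section 2, centred at 0, such that every $\partial_jh_\omega$ oscillates by at most $c_0$ on $B$.

**Step 2: an auxiliary momentum variable.** Fix an even $w\in C_c^\infty(B')$ with $w\ge0$ and $\|w\|=1$. We use a standard dilation device, the isometry
$$\mathcal J:\mathcal H\to L^2(\mathbb R^d;\mathcal H)=L^2(\Omega;L^2(\mathbb R^d)),\qquad(\mathcal J\psi)(p)=w(p)e^{-ip\cdot\Phi}\psi.$$
It intertwines $H$ with multiplication by $h_\omega(p)$, and $V$ with multiplication by $\nabla h_\omega(p)$. Also
$$\mathcal J^*e^{i\xi\cdot Y}\mathcal J=\langle w,e^{i\xi\cdot Y}w\rangle\,e^{i\xi\cdot\Phi}.$$
Let $\varrho$ be the probability density of $Y$ in the state $w$. It is even and Schwartz, and $\varrho(0)>0$. The last identity shows that $\mathcal J^*g(Y)\mathcal J=(g*\varrho)(\Phi)$ for bounded Borel $g$.

Put $\Psi=\mathcal J\varphi$, with components $\Psi_\omega\in L^2(B')$. By monotone convergence,
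$$\int\|\Psi_\omega\|_s^2\,dm=\langle\varphi,(\langle\cdot\rangle^{2s}*\varrho)(\Phi)\varphi\rangle\le C\|\varphi\|_s^2.$$
Since $\varphi=1_{|V|\ge c}\,\varphi$, the function $\Psi_\omega(p)$ vanishes a.e. where $|\nabla h_\omega(p)|<c$. So for a.e. $\omega$ with $\Psi_\omega\ne0$, some $|\partial_kh_\omega|$ is at least $2c_0$ at a point of $B'$. It is then at least $c_0$ throughout $B$.

Section 2 therefore applies to these $\omega$, with uniform constants. With $\varrho_r=r^d\varrho(r\,\cdot)$ and $|g|\le C\langle x\rangle^{-\rho}$, we have
$$S_r^\pm(g*\varrho_r,\varphi)=\int S_r^\pm(g,\Psi_\omega)\,dm(\omega),\tag{10}$$
where the integrand refers to $h_\omega$. Since $\langle\cdot\rangle^{-\rho}\le C\langle\cdot\rangle^{-\rho}*\varrho_r$, (6) and (10) show that the integrals $S_r^\pm(g,\varphi)$ converge absolutely.

**Step 3: the limit.** The law of $\nabla h_\omega(p)$ under $|\Psi|^2\,dp\,dm$ is $\nu_\varphi$. Hence a set $Z$ as in the theorem is negligible for $\{\Psi_\omega\ne0\}$, for a.e. $\omega$. In case (b), take $Z=\emptyset$.

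By Proposition 9 and (10), $I_r(f*\varrho_r,\varphi)$ is bounded. Under the hypothesis on $Z$, dominated convergence shows that it tends to
$$-\operatorname{Re}\sum_j\langle Y_j\mathcal J\varphi,\mathcal J(R_f')_j(V)\varphi\rangle.$$
Now $Y_j\mathcal J\varphi=\mathcal J\Phi_j\varphi+i(\partial_jw)e^{-ip\cdot\Phi}\varphi$ and $\int w\,\partial_jw=0$. So this limit is $t_f(\varphi)$.

**Step 4: removing the convolution.** Put
$$e_r=r(f*\varrho_r-f),\qquad g_r(x)=\sup_{|y|\le1/r}|e_r(x+y)|.$$
The bound on $\nabla f$ gives $g_r\le C\langle x\rangle^{-\rho}$. Since $\int y\varrho(y)\,dy=0$, we have $g_r\to0$ locally uniformly outside $Z$. Since $\varrho$ gives positive mass to the unit ball, $|e_r|\le Cg_r*\varrho_r$. By (10),
$$|I_r(f*\varrho_r,\varphi)-I_r(f,\varphi)|\le\frac Cr\sum_\pm\int S_r^\pm(g_r,\Psi_\omega)\,dm.$$
The right side is bounded by (6). Under the hypothesis on $Z$, it tends to zero by Lemma 7 and dominated convergence. ∎

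## 4. Proof of Theorem 2

**(a)** The average equals $I_r(g\circ\ell,\varphi)$, where $g=1$ on $[0,1]$, $g=0$ on $[1+\varepsilon,\infty)$, and $g$ is affine in between. Apply Theorem 1(a) with $Z=Z_0\cup\{\ell=1\}\cup\{\ell=1+\varepsilon\}$. For $v\notin Z_0$,
$$R'_{g\circ\ell}(v)=\nabla\ell(v)\int_0^\infty g'(\mu\ell(v))\,d\mu=-\nabla\ell(v)/\ell(v).$$

**(b)** We work in momentum space, with the notation of Section 2. All time integrals converge, by (6) and a partition of unity.

**Step 1: a propagation estimate.** Suppose that $u\in\mathcal K_2$ has compact support, on which $|\nabla h-v|\le\varepsilon$. Then
$$\|1_{|Y-tv|\ge2\sqrt d\,\varepsilon T}\,u_t\|\le CT^{-2}\qquad(T\ge t\ge0,\ T\ge1),\tag{11}$$
with $C$ independent of $t$ and $T$.

To see this, fix $j$ and put
$$b=t(\partial_jh-v_j)/T,\qquad A=e^{ith}(Y_j-tv_j)e^{-ith}/T=b+Y_j/T,\qquad\Pi=1_{|A|\ge2\varepsilon}.$$
Iterating $\Pi u=A^{-1}\Pi(bu+Y_ju/T)$ gives $\Pi u=T^{-1}\sum_{n\ge0}A^{-n-1}\Pi Y_jb^nu$. Apply this identity again to each $Y_jb^nu$. Since $\|Y_jb^lY_jb^nu\|\le C(1+n+l)^2\varepsilon^{n+l}$, we obtain $\|\Pi u\|\le CT^{-2}$. Summing over $j$ gives (11).

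**Step 2: states of small support.** Fix $p_0\in K$ and put $v_0=\nabla h(p_0)$. We have $v\cdot\nabla\ell(v)=\ell(v)>0$ and $|\ell(z+\mu v)-\mu\ell(v)|\le C|z|$ for $\mu\ge0$. So the implicit function theorem gives $\eta>0$ such that
$$\{\mu\ge0:z+\mu v\in\Sigma\}=[0,\mu_*(z,v)]\qquad(|z|<3\eta,\ |v-v_0|<\eta).$$
Here $\mu_*$ is smooth and bounded, and $\nabla_z\mu_*(0,v)=-\nabla\ell(v)/\ell(v)$.

Choose a real $\psi\in C_c^\infty(\{|x|<2\eta\})$ equal to 1 for $|x|\le\eta$. At time $t=\mu r$, split
$$1_\Sigma(x)=1_\Sigma(x)\psi(x-\mu v_0)+1_\Sigma(x)(1-\psi(x-\mu v_0)).$$
The first term vanishes for $\mu>M$, for some $M\ge\sup\mu_*$. On the support of the second, $|x-\mu v_0|\ge c'(1+\mu)$ for some $c'>0$. Choose a ball $B_0$ about $p_0$ on which $|\nabla h-v_0|\le\varepsilon$, where $\varepsilon<\eta$, $M\varepsilon\le\eta/2$ and $2\sqrt d\,\varepsilon\le c'$.

Let $u\in\mathcal K_2$ be supported in $B_0$. By (11) with $T=r+t$, the second term contributes $o(1)$ to $S_r^+(1_\Sigma,u)$.

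For the first term we use Kuranishi's trick. Write $h(p)-h(q)=(p-q)\cdot D(p,q)$, where $D$ is the mean of $\nabla h$ on the segment $[q,p]$, and substitute $x=z+\mu D$. This gives
$$S_r^+(1_\Sigma,u)=r^{d+1}\iint\bar u(p)u(q)\,\hat G\big(r(p-q),D(p,q)\big)\,dp\,dq+o(1),$$
where $\hat G$ is the Fourier transform in $z$ of
$$G(z,v)=\int_0^\infty1_\Sigma(z+\mu v)\,\psi(z+\mu(v-v_0))\,d\mu.$$
For $|v-v_0|\le\varepsilon$, $G$ is supported in $|z|\le5\eta/2$. For $|z|<3\eta$ it equals $\int_0^{\mu_*}\psi(z+\mu(v-v_0))\,d\mu$. So $G$ is smooth, and $G=\mu_*$ near $z=0$.

By (4), $2I_r(1_\Sigma,u)=S_r^+(1_\Sigma,\bar u)-S_r^+(1_\Sigma,u)$. Put $p=q+\xi/r$. The function $r[u(p)\bar u(q)-\bar u(p)u(q)]$ has $L^1(dq)$ norm $O(|\xi|)$, and it tends in $L^1(dq)$ to $2i\xi\cdot\operatorname{Im}(\bar u\nabla u)$. Since $\hat G$ decays rapidly in $\xi$, uniformly in $v$,
$$I_r(1_\Sigma,u)\to\int\operatorname{Im}(\bar u\nabla u)\cdot\nabla_zG(0,\nabla h)\,dq=t_\Sigma(u).$$
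By polarisation, the Hermitian forms converge for any two states supported in $B_0$.

**Step 3: cross terms.** Split the state by a sufficiently fine smooth partition of unity. By compactness and injectivity, any two pieces $u,u'$ are either supported in a common ball from Step 2, or satisfy one of the following:

1. their energy ranges are disjoint;
2. their velocity ranges lie in balls of some radius $\varepsilon$ whose centres are more than $4\sqrt d\,\varepsilon$ apart.

In these two cases the supports are disjoint, so the limiting form vanishes on $(u,u')$. The function $q_r(t)=\langle u_t,1_\Sigma(Y/r)u'_t\rangle$ is uniformly bounded and tends pointwise to $\langle u,u'\rangle=0$.

In case 1, $q_r$ is integrable and its Fourier support lies in a fixed compact set avoiding 0. So $q_r=(q_r*\phi)'$ for a fixed Schwartz function $\phi$, and $\int_0^\infty q_r=-(q_r*\phi)(0)\to0$.

In case 2, (11) with $T=t$ gives $|q_r(t)|\le C\langle t\rangle^{-2}$ for $t\ge0$, and again $\int_0^\infty q_r\to0$.

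Negative times follow by complex conjugation. Summing over the pairs completes the proof. ∎

## 5. Proof of Theorem 3, and examples

We use the following standard facts [12].

- Operators in $C^1(\Phi)$ are bounded on $\mathcal H_s$ for $0\le s\le1$.
- For bounded commuting self-adjoint $W_j\in C^1(\Phi)$, the norm of $e^{i\xi\cdot W}$ on $\mathcal H_1$ is $O(\langle\xi\rangle)$.
- Smooth functions of finitely many bounded commuting self-adjoint operators in $C^k(\Phi)$ belong to $C^k(\Phi)$.

**(a)** Write $\Phi(t)=e^{itH}\Phi e^{-itH}$. For $u\in\mathcal H_1$, Duhamel's formula gives
$$(e^{iy\cdot\Phi(t)}-e^{ity\cdot W})\chi u=\int_0^1e^{i\sigma y\cdot\Phi(t)}\,iy\cdot X(t)\,e^{i(1-\sigma)ty\cdot W}u\,d\sigma.\tag{12}$$
The norm of this vector is at most $C|y|\langle ty\rangle\|u\|_1$.

For a real Schwartz function $g$ put $N(g)=\int\langle\xi\rangle^2|\hat g|$. For $0<t\le R$ put $\Delta=g(\Phi(t)/R)-g(tW/R)$. Then
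$$\|\Delta\chi u\|\le\frac{CN(g)}R\|u\|_1,\qquad|\langle\chi u,\Delta\chi u\rangle|\le\frac{CN(g)}R\|u\|_{1/2}^2.\tag{13}$$
The first bound follows from (12). For the second, the self-adjoint operator $\langle\Phi\rangle^{-1/2}\chi^*\Delta\chi\langle\Phi\rangle^{-1/2}$ has the same spectral radius as $\chi^*\Delta\chi\langle\Phi\rangle^{-1}$.

Let $d_r(t)=\langle\chi u,[f(\Phi(t)/r)-f(tW/r)]\chi u\rangle$. We must find the limit of
$$\int_0^\infty d_r(t)\,dt=S_r^+(f,\varphi)-r\langle\varphi,F_f(W)\varphi\rangle.$$

*Uniform bounds.* For $t\le r$, (13) gives $|d_r(t)|\le C\|u\|_{1/2}^2/r$.

For $t=\mu r\ge r$, fix a real $\zeta\in C_c^\infty(\{|v|<c\})$ equal to 1 near 0. Write $f(\mu\,\cdot)=\zeta^2f(\mu\,\cdot)+g_\mu$. Since $f$ is Schwartz, $N(g_\mu)\le C/\mu$. Since $\zeta(W)\chi=0$, (13) gives
$$\|\zeta(\Phi(t)/t)\chi u\|\le C\min(\|u\|,\|u\|_1/t).$$
Apply this separately to $1_{\langle\Phi\rangle\le t}u$ and $1_{\langle\Phi\rangle>t}u$. Together with (13) for $g_\mu$ and $R=t$, it yields
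$$|d_r(t)|\le\frac{Cr}{t^2}\|u\|_{1/2}^2+C\|\min(1,\langle\Phi\rangle/t)u\|^2.$$
Now $\int_0^\infty\min(1,a/t)^2dt=2a$. Hence $\int_0^\infty|d_r|\le C\|u\|_{1/2}^2$, uniformly in $r$. By density, it suffices to prove convergence for $u\in\mathcal H_1$. For such $u$ and $M\ge1$ we also have
$$\int_{Mr}^\infty|d_r|\le C\|u\|_1^2/M.\tag{14}$$

*The limit.* By (12),
$$\int_0^{Mr}d_r=\int_0^M\!d\mu\int d\xi\,\hat f(\xi)\int_0^1\!d\sigma\,\langle e^{-i\sigma\xi\cdot\Phi(\mu r)/r}\chi u,\,i\xi\cdot X(\mu r)e^{i(1-\sigma)\mu\xi\cdot W}u\rangle.$$
By (12) again, the left vector can be replaced by $e^{-i\sigma\mu\xi\cdot W}\chi u$, with total error $O(1/r)$ for fixed $M$.

For continuous $\alpha:[0,M]\to\mathcal H$ and $\beta:[0,M]\to\mathcal H_1$,
$$\int_0^M\langle\alpha(\mu),X_j(\mu r)\beta(\mu)\rangle\,d\mu\to\int_0^M\langle\alpha(\mu),X_j\beta(\mu)\rangle\,d\mu.$$
Indeed, (B) gives this for step functions, and the general case follows by uniform approximation. Dominated convergence in $(\xi,\sigma)$ now identifies $\lim_r\int_0^{Mr}d_r$ with the integral in (3). By (14) we may let $M\to\infty$. This proves the expansion.

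The pair $(-H,-W)$ satisfies (B) with the same $X$. For even $f$, this replacement leaves the leading term unchanged. It changes the sign of (3), by the substitution $\xi\to-\xi$. Hence $I_r\to\tau_f$.

**(b)** Replace $H$ by $\theta(H)$ as in Section 3. Then $H$ is bounded and $W:=V$ belongs to $C^1(\Phi)$. Let $\chi$ be a smooth function of $W$ that vanishes near 0 and satisfies $\chi\varphi=\varphi$. Since $W$ commutes with $H$, we have $\Phi(t)=\Phi+tW$ on $\mathcal H_1$. So (B) holds with $X=\Phi\chi$.

The commutators $[W_k,\Phi_j]$ lie in the strong closure of $\mathfrak A$, so they commute with $W$. Hence $e^{iy\cdot W}\Phi_je^{-iy\cdot W}$ is affine in $y$, and the integrand in (3) is affine in $\sigma$. Its $\sigma$-integral is the mean of its endpoint values, which gives $\tau_f(u)=t_f(\chi u)$ on $\mathcal H_1$. Both sides are continuous on $\mathcal H_{1/2}$, because $\chi$ and $R_f'(W)\chi$ are in $C^1(\Phi)$. Take $u=\varphi$. ∎

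**Example: periodic Schrödinger operators.** Let $H=-\Delta+q$ with $q$ real, bounded and periodic, and let $\Phi=Q$. The $H(x)$ do not commute unless $q$ is constant. In the Bloch–Floquet–Zak representation, $H$ has fibres $h(k)=(-i\nabla+k)^2+q$, and $\Phi=i\nabla_k$.

Let $O_1,\dots,O_N$ be open subsets of the Brillouin torus. On $O_n$ let $\lambda_n(k)$ be a smooth eigenvalue with smooth eigenprojection $\pi_n(k)$ and $\nabla\lambda_n\ne0$. Assume $\lambda_n\ne\lambda_l$ on $O_n\cap O_l$ for $n\ne l$. Let $\varphi=\sum\varphi_n$, where $\varphi_n=\pi_n\varphi_n\in\mathcal H_{1/2}$ has compact support in $O_n$. Then for even Schwartz $f$,
$$I_r(f,\varphi)\to-\sum_{n,j}\operatorname{Re}\langle Q_j\varphi_n,(R_f')_j(\nabla\lambda_n)\varphi_n\rangle.$$

To prove this, take real $\chi_n\in C_c^\infty(O_n)$ equal to 1 on $\operatorname{supp}\varphi_n$, and $v_n\in C_c^\infty(O_n;\mathbb R^d)$ equal to $\nabla\lambda_n$ on $\operatorname{supp}\chi_n$. Put $\chi=\sum\chi_n\pi_n$ and $W=\sum v_n\pi_n$. Differentiation in $k$ gives
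$$X(t)=\sum_ne^{it(h-\lambda_n)}\Phi\chi_n\pi_n.$$
By the mean ergodic theorem in each fibre, (B) holds with $X=\sum\pi_n\Phi\chi_n\pi_n$. Since $W$ is scalar on each band, the integrand in (3) is again affine in $\sigma$. The formula follows as in part (b). Theorem 3 also gives the two-term expansion of $S_r^+$, whose leading term reflects the known ballistic motion [13].

**Example: formula (1) can be wrong without commutation.** In $L^2(\mathbb R,d\lambda;\mathbb C^2)$ take
$$H=\lambda,\qquad W=\operatorname{diag}(1,2),\qquad\Phi=iW\partial_\lambda+\sigma_1,\qquad\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Then $\Phi(t)=\Phi+tW$, so (B) holds with $\chi=1$ and $X=\Phi$. For $f(0)=1$, formula (3) gives the operator
$$i\partial_\lambda+\Big(\int_0^1\frac{d\sigma}{1+\sigma}\Big)\sigma_1=i\partial_\lambda+(\log2)\,\sigma_1,$$
whereas (1) would give $i\partial_\lambda+\frac34\sigma_1$. In general, the symmetrised product in (1) must be replaced by (3), which is a derivative of Daletskii–Krein type.

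## 6. Proof of Theorem 4

Put $a=-R_f'$. It is smooth away from 0, and $v\cdot a(v)=f(0)=1$. Every vector in $\mathcal D_1$ is a finite sum of vectors in $\mathcal D_1$ with spectral support in single components, so we fix $J$.

For $\eta\in C_c^\infty(J)$, the operators $\eta(H)$ and $\eta(H)a(V)$ are in $C^1(\Phi)$. Indeed, the second is $\eta(H)$ times a smooth function of $\theta'(H)V$, for suitable $\theta$. Their commutators with $\Phi$ lie in the commutative strong closure of $\mathfrak A$. By (2), $i[\eta(H),\Phi]=\eta'(H)V$.

The vectors $\eta(H)u$ with $u\in\mathcal H_1$ give the density statement. Taking $\eta=1$ near the spectral support of $\varphi\in\mathcal D_1\cap E^H(J)\mathcal H$ gives $\Phi_j\varphi=\eta(H)\Phi_j\varphi$. Thus $T_f\varphi$ is well defined, and $T_f$ does not enlarge spectral supports. Under the hypotheses of [1], the operator defined there also has form $t_f$ and takes values in $\overline{\mathcal D_1}$. So the two operators coincide.

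**Step 1: a self-adjoint generator.** Let $(\vartheta_n)$ be a locally finite partition of unity on $J$, with $\vartheta_n\in C_c^\infty(J)$. Choose $\varepsilon_n>0$ so small that $\vartheta=\sum\varepsilon_n\vartheta_n$ is smooth on $\mathbb R$ and bounded with all its derivatives, and that
$$b=\vartheta(H)a(V)=\sum\varepsilon_n\vartheta_n(H)a(V)$$
converges in norm together with its commutators with $\Phi$.

We claim that $A=\frac12(\Phi\cdot b+b\cdot\Phi)$ is essentially self-adjoint on $\mathcal H_1$. We use Friedrichs' mollifier argument. Let $G_n=g(\Phi/n)$, with $g\in C_c^\infty$ real and $g(0)=1$. We have $\|[b_j,\phi(\Phi)]\|\le C\int|\xi||\hat\phi|$ for Schwartz $\phi$, and
$$[b_j,G_n]\Phi_j=[b_j,G_n\Phi_j]-G_n[b_j,\Phi_j].$$
Since $A-b\cdot\Phi$ is bounded, the commutators $[A,G_n]$ are uniformly bounded. For $u\in D(A^*)$, the vectors $G_nu\in\mathcal H_1$ tend to $u$, and $AG_nu$ stays bounded. Hence $u\in D(\bar A)$. We now write $A$ for the closure.

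**Step 2: Weyl relations.** For $\eta\in C_c^\infty(\mathbb R)$,
$$i[\eta(H),A]=\eta'(H)V\cdot b=(\vartheta\eta')(H)$$
on $\mathcal H_1$, and therefore on $D(A)$. Let $\gamma_s$ be the flow of the vector field $\vartheta$ on $\mathbb R$. Since $\partial_s(\eta\circ\gamma_s)=\vartheta\,(\eta\circ\gamma_s)'$, the derivative of $e^{isA}(\eta\circ\gamma_s)(H)e^{-isA}$ vanishes. Thus
$$e^{-isA}He^{isA}=\gamma_s(H).$$
In particular, $E^H(J)\mathcal H$ reduces $A$.

Let $\Lambda$ be a primitive of $1/\vartheta$ on $J$. The function $\vartheta$ is bounded and Lipschitz, and it vanishes at the finite endpoints of $J$. So $\Lambda$ is a diffeomorphism onto $\mathbb R$. On $E^H(J)\mathcal H$ we have $e^{-isA}\Lambda(H)e^{isA}=\Lambda(H)+s$.

By the Stone–von Neumann theorem, this subspace is $L^2(\mathbb R,dx;\mathfrak h)$, with $\Lambda(H)=x$ and $A=i\,d/dx$. The unitary change of variable $x=\Lambda(\lambda)$ gives $\mathcal U$, with
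$$\mathcal UH\mathcal U^*=\lambda,\qquad\mathcal UA\mathcal U^*=i\vartheta^{1/2}\frac d{d\lambda}\vartheta^{1/2}.$$

**Step 3: conclusion.** For $\varphi\in\mathcal D_1\cap E^H(J)\mathcal H$, the vector $\psi=\vartheta^{-1/2}(H)\varphi$ lies in $\mathcal H_1$. Move one factor $\vartheta^{1/2}(H)$ through $\Phi$ in each of the two terms of $A$. The two commutators have opposite signs and commute with $a(V)$, so they cancel. Hence $A\psi=\vartheta^{1/2}(H)T_f\varphi$. Applying $\mathcal U$ gives $\mathcal UT_f\varphi=i(\mathcal U\varphi)'$. ∎

## 7. Proof of Proposition 5

**(a)** Choose $h$ with $h(p)=p$ near 0, $h(p)=p-1$ near 1, $h(p)=p^2$ for large $|p|$, and with 0 a regular value. It satisfies the hypotheses of both [1] and [8].

Let $\hat g\in C_c^\infty$ be real, even and supported close to 0, with $\|g\|=1$. Put $\varphi(x)=g(x)(1-ie^{ix})$. Then $\varphi\in\bigcap_s\mathcal D_s$, and
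$$|e^{-itH}\varphi(x)|^2=2|g(x-t)|^2(1+\sin x).$$
With $G(x)=2\int_0^x|g|^2$, this gives, for even $f$,
$$I_r(f,\varphi)=-2\int_0^\infty f(x/r)G(x)\sin x\,dx.$$
Since $1-G$ decays rapidly at $+\infty$, the assertion about $1_{[-1,1]}$ follows.

Next take $f_r(x)=\beta(|x|)\sin(r|x|)$, with $0\le\beta\in C_c^\infty(1,2)$ and $\beta\ne0$. Then $|I_r(f_r,\varphi)|\sim r\int\beta$. Consider the Banach space of even functions supported in $1\le|x|\le2$ with modulus $O(\omega)$. In it, $f_r$ has norm $O(1/\omega(1/r))=o(r)$. The uniform boundedness principle gives an $f$ in this space with $I_r(f,\varphi)$ unbounded. Add to $f$ an even $C_c^\infty$ function equal to 1 near 0; its contribution is bounded by Theorem 1.

**(b)** For $H=P$,
$$I_r(f,\varphi)=\int|\varphi(x)|^2\int_0^xf(y/r)\,dy\,dx.$$
Take $\varphi=\eta(P)(x^{-1}1_{x>1})$, with $\eta\in C_c^\infty$ and $\eta(0)=1$. Then $\varphi(x)\sim1/x$ at $+\infty$, and $\varphi$ decays rapidly at $-\infty$. So $\varphi\in\mathcal D_s$ for all $s<1/2$. The contribution of $x<0$ is bounded, and that of $x>0$ tends to infinity by Fatou's lemma.

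**(c)** Define $h$ by $h(0)=0$ and
$$1/h'(p)=1+\tfrac14\sum_{n\ge1}n^{-2}\cos(2^np).$$
Then (A) holds and $\kappa(H)=\emptyset$. Suppose that $I_r(f,u)$ were bounded for every $u\in\mathcal K_s$ supported in $[0,1]$. Polarisation and uniform boundedness would give $|I_r(f,u)|\le C\|u\|_s^2$. By Theorem 1, $t_f$ would satisfy the same bound on smooth $u$.

Take a real nonzero $\beta\in C_c^\infty(0,1)$ and put $u_n(p)=\beta(p)(1+i2^{-ns}\sin(2^np))$. This sequence is bounded in $\mathcal K_s$. But
$$|t_f(u_n)|=2^{n(1-s)}\Big|\int\frac{\beta^2\cos(2^np)}{h'}\,dp\Big|\sim\frac{2^{n(1-s)}\|\beta\|^2}{8n^2}\to\infty,$$
a contradiction. ∎
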